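\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Disjoint zero-sums]{Disjoint zero-sums in elementary 2-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-th Davenport constant $D_k(G)$ is the least number of elements
of $G$ which forces $k$ disjoint zero-sums. Freeze and Schmid showed
that these constants eventually form an arithmetic progression, and
estimated this progression for $G=\Z_2^r$. We determine it for every
$r$, and for large $r$ we find the index at which it begins.

We also determine $D_k(\Z_2^r)$ exactly when $r$ is large, $k>2^{r-3}$
and $k/2^r$ stays away from $1/4$. For this we show that a subset of
$\Z_2^r\setminus\{0\}$ of density slightly above $3/4$ splits into
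zero-sums of size $3$ as soon as its sum and its cardinality allow it.
\end{abstract}

\maketitle

MSC-Index 11B50, 11B30, 20K01, 05B40

\section{Introduction and Results}

Consider a multi-set $A$ of elements of a finite abelian group $G$. A
zero-sum in $A$ is a non-empty sub-multi-set whose elements add up to
$0$. We write $D_k(G)$ for the least $n$ such that any $n$ elements of
$G$, repetitions being allowed, contain $k$ disjoint zero-sums. Thus
$D_1(G)$ is Davenport's constant $D(G)$. The constants $D_k(G)$ were
introduced by Halter-Koch \cite{HK}. When $G$ is a class group, they
appear in the asymptotic formula for the number of algebraic integers
having no factorisation into more than $k$ irreducibles; see
\cite{GHK} for an account.

They are also the input of the inductive method. If $H$ is a subgroup of
$G$, then disjoint zero-sums in $G/H$ give elements of $H$, and so
$D(G)\le D_{D(H)}(G/H)$, as was shown by Delorme, Ordaz and Quiroz
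\cite{DOQ}. Here one needs $D_k$ of a fixed group for large values of
$k$. Freeze and Schmid \cite{FS} proved that there is an integer
$D_0(G)$ such that
\[
D_k(G)=k\exp(G)+D_0(G)
\]
for all $k$ from some least index $k_D(G)$ on, which raises the problem
of finding $D_0(G)$ and $k_D(G)$.

For groups of rank at most $2$ all the $D_k(G)$ are known, but groups of
large rank and small exponent behave quite differently. For $G=\Z_2^r$
the case $r=3$ is in \cite{DOQ}. Freeze and Schmid settled $r=4$ and
$r=5$, and for general $r$ they obtained
$D_0(\Z_2^r)=2^r/3+O(2^{r/2})$, which is the best earlier result known
to us. Our first theorem gives the exact value. Throughout the article
we put
\[
G=\Z_2^r,\qquad N=2^r,\qquad m=\lfloor (N-1)/3\rfloor .
\]

\begin{Theo}\label{thm:eventual}
For every $r\ge2$ and every $k\ge m$ we have
\[
D_k(\Z_2^r)=2k+\Big\lceil\frac{2^r-1}{3}\Big\rceil .
\]
\end{Theo}

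The proof is a short induction from $r-2$ to $r$, in which the zero-sums
in the quotient $\Z_2^2$ are chosen so that many of them vanish in $G$
already. That the inductive method can be made sharp by a careful choice
of the zero-sums in the quotient was shown for Davenport's constant in
\cite{BS} and \cite{BHS}.

Most of our work concerns the values $k<m$. It turns out that on the way
to its final difference the sequence $D_k(\Z_2^r)$ grows successively
with slopes $4$, $2$ and $3$.

\begin{Theo}\label{thm:range}
Suppose that $\eps>0$ and that $r$ is sufficiently large in terms of
$\eps$.
\begin{enumerate}
\item If $k\le N/8$, then $4k\le D_k(\Z_2^r)\le 4k+2\sqrt N$.
\item If $N/8<k\le m-2$ and $|k-N/4|\ge\eps N$, then
\[
D_k(\Z_2^r)=\max(2k+2^{r-2}+1,\ 3k+2).
\]
For the remaining $k$ with $N/8<k\le m-2$, the left hand side minus the
right hand side lies between $0$ and $3N^{6/7}$.
\item We have $D_{m-1}(\Z_2^r)=3m-2$.
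\end{enumerate}
\end{Theo}

Comparing the two theorems at $k=m-3,m-2,m-1$ we obtain:

\begin{Cor}
Let $r$ be sufficiently large. Then $k_D(\Z_2^r)=(2^r-7)/3$ if $r$ is
even, and $k_D(\Z_2^r)=(2^r-2)/3$ if $r$ is odd.
\end{Cor}

Part (1) is easy, and is included to complete the picture. For fixed $k$
it is far from the truth; this case belongs to coding theory and was
studied by Plagne and Schmid \cite{PS}. We expect the formula in (2) to
be exact near $k=N/4$ as well, but we do not prove this.

Call a set of three distinct non-zero elements with sum $0$ a
\emph{line}. The slope $3$ comes from the following result.

\begin{Theo}\label{thm:lines}
Let $r$ be sufficiently large, and let $B$ be a set of at least
$\frac34N+N^{19/20}$ distinct non-zero elements of $\Z_2^r$. If the sum
of $B$ is $0$ and $3$ divides $|B|$, then $B$ is a disjoint union of
lines.
\end{Theo}

The constant $3/4$ cannot be lowered. Indeed, every line meets each
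subgroup $H$ of index $2$, so a disjoint union of lines which contains
$G\setminus H$ has at least $3N/4$ elements. Partitions of the whole of
$G\setminus\{0\}$ into zero-sums were studied by Caccetta and Jia
\cite{CJ} and by Egawa \cite{Eg}, and the work of M\"uyesser and
Pokrovskiy \cite{MP} covers sets which omit a vanishing proportion of an
abelian group. Like the latter authors we use the absorbing method of
R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, in the distributive form
due to Montgomery \cite{Mo}.

\section{Auxiliary results}

From now on a ``set'' has no repeated elements. A \emph{block} is a
subset of $G\setminus\{0\}$ with sum $0$, possibly empty. For a
multi-set $B$ with sum $0$ we denote by $L(B)$ the largest number of
disjoint zero-sums in $B$. Such a largest system is a partition of $B$.
We put
\[
e(B)=|B|-2L(B).
\]
The following reduction to blocks is in substance contained in
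\cite{FS}.

\begin{Lem}\label{Lem:reduce}
\begin{enumerate}
\item Let $B$ be a multi-set with sum $0$. If $B'$ arises from $B$ by
replacing $s$ elements by their sum, then $e(B)\le e(B')+s-1$. If $B'$
arises by deleting a zero-sum of size $s$, then $e(B)\le e(B')+s-2$.
\item We have
$D_k(G)=2k+\max\{e(B)\mid B\text{ a block},\ L(B)\le k\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) In the first case $L(B)\ge L(B')$, and in the second
$L(B)\ge L(B')+1$.

(2) If a multi-set has no $k$ disjoint zero-sums, adjoining its sum
gives a multi-set $B$ with sum $0$ and $L(B)\le k$. Conversely, deleting
one element from such a $B$ leaves no $k$ disjoint zero-sums, because
their complement in $B$ would be a further one. Hence $D_k(G)$ is the
largest size of such a $B$.

Deleting from $B$ zeros and pairs of equal elements, we reach a block
$B_0$ with $L(B_0)\le k$. By (1) we have $e(B)\le e(B_0)$, so
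$|B|\le 2k+e(B_0)$.

On the other hand, adjoining two copies of some $g\ne0$ increases $L$ by
at most $1$. To see this, take a partition into zero-sums, unite the
parts containing the two new copies, and delete these copies. The part
so obtained can be empty only if the copies were in the same part, so at
most one part is lost. Thus a block $B_0$ with $L(B_0)\le k$ can be
enlarged by $k-L(B_0)$ pairs, which gives $D_k(G)\ge2k+e(B_0)$.
\end{proof}

\begin{Lem}\label{Lem:sizes}
If $r\ge4$, there are blocks of every size from $3$ to $N-4$.
\end{Lem}

\begin{proof}
Let $K$ be a subgroup of order $16$. It contains blocks of size $3$, $4$
and $5$ (independent elements together with their sum), of size $6$ (two
disjoint lines) and of size $7$ (the non-zero elements of a subgroup).
Their complements in $K\setminus\{0\}$ are blocks of size $8,\dots,12$.
Finally, $G\setminus K$ is a union of cosets of a subgroup of $K$ of
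order $4$, and each of these is a block.
\end{proof}

Except in Section~\ref{sect:eventual}, we suppose from now on that $r$
is sufficiently large. For a real function $w$ on $G$ we write
$w(X)=\sum_{x\in X}w(x)$. We need the following case of a theorem of
Molloy and Reed \cite{MR}.

\begin{Lem}\label{Lem:MR}
Consider a finite family of $3$-element sets, any two of which share at
most one point, such that no point lies in more than $\Delta\ge2$ of
them. Then the family can be split into
$\Delta+O(\Delta^{2/3}\log^4\Delta)$ subfamilies, each consisting of
pairwise disjoint sets.
\end{Lem}

We combine it with linear programming duality and random sampling, an
approach to matchings which was used in \cite{AFHRRS}.

\begin{Lem}\label{Lem:weights}
Let $\calF$ be a family of lines, let $\nu$ be the largest number of
disjoint lines in $\calF$, and let $\deg u$ be the number of lines of
$\calF$ through $u$. Then there is a function $w\colon G\to[0,1]$ with
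$w(G)\le\nu+N^{6/7}$ such that for all $u\in G$
\begin{equation}\label{eq:star}
\sum_{u\in\ell\in\calF}w(\ell\setminus\{u\})\ \ge\
(1-w(u))\deg u-N^{3/4}.
\end{equation}
\end{Lem}

\begin{proof}
Let $\tau$ be the maximum of $\sum_{\ell\in\calF}t(\ell)$ subject to
$0\le t(\ell)\le N^{-1/2}$ and $\sum_{\ell\ni u}t(\ell)\le1$ for all
$u$. Clearly $\tau\le N/3$. Take an optimal $t$, and select the lines
independently with probabilities $N^{1/2}t(\ell)$. By the inequalities
of Chernoff and Chebyshev, with probability $1-o(1)$ no point lies on
more than $N^{1/2}+N^{1/3}$ selected lines, and at least $N^{1/2}\tau-N$
lines are selected. The largest subfamily provided by Lemma~\ref{Lem:MR}
then shows that $\nu\ge\tau-O(N^{5/6}\log^4N)$.

By duality there are $w\colon G\to[0,1]$ and
$y\colon\calF\to[0,\infty)$ such that $w(\ell)+y(\ell)\ge1$ for all
$\ell\in\calF$, and $w(G)+N^{-1/2}\sum_\ell y(\ell)=\tau$. Inequality
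(\ref{eq:star}) holds at every $u$ with
$\sum_{\ell\ni u}y(\ell)\le N^{3/4}$. Since
$3\sum_\ell y(\ell)\le N^{3/2}$, there are at most $N^{3/4}$ other
points, and at these we raise $w$ to $1$. Now (\ref{eq:star}) holds
everywhere, and $w(G)\le\tau+N^{3/4}\le\nu+N^{6/7}$.
\end{proof}

For $B\subseteq G\setminus\{0\}$ let $\nu(B)$ be the largest number of
disjoint lines in $B$.

\begin{Lem}\label{Lem:packing}
Let $B\subseteq G\setminus\{0\}$ be a set with $b$ elements. Then
\[
\nu(B)\ge\min(b-N/2,\ b/3)-2N^{6/7}.
\]
If $B$ is a block, then
\begin{equation}\label{eq:e}
e(B)\le\frac{b-\nu(B)}{2}+\sqrt N\le\max(N/4,\ b/3)+2N^{6/7}.
\end{equation}
\end{Lem}

\begin{proof}
We may suppose $B\neq\emptyset$. Apply Lemma~\ref{Lem:weights} to the
family of all lines in $B$. The lines through $u\in B$ correspond to
those of the $N/2$ cosets of $\{0,u\}$ which lie in $B$. If $Q_u$ of
these cosets are disjoint from $B$, then
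\begin{equation}\label{eq:deg}
\deg u=b-N/2+Q_u .
\end{equation}
Choose $u\in B$ such that $\mu=w(u)$ is minimal. If $\mu\ge1/3$, then
$w(B)\ge b/3$. Otherwise we use (\ref{eq:star}) for the $2\deg u$ points
joined to $u$, and the bound $w\ge\mu$ for the other points of $B$. This
gives $w(B)\ge(1-3\mu)\deg u+\mu b-N^{3/4}$, and so
\begin{equation}\label{eq:convex}
w(B)\ge(1-3\mu)\Big(b-\frac N2\Big)+3\mu\cdot\frac b3-N^{3/4}.
\end{equation}
The first claim follows.

A set of more than $2\sqrt N$ elements has more than $N$ two-element
subsets. Two of these have the same sum, and they are necessarily
disjoint, so the set contains a zero-sum of size $4$. Removing first
$\nu(B)$ lines and then such zero-sums, we find
$L(B)\ge\nu(B)+(b-3\nu(B)-2\sqrt N)/4$. This implies (\ref{eq:e}).
\end{proof}

\section{Proof of Theorem~\ref{thm:eventual}}\label{sect:eventual}

\begin{proof}[Proof of Theorem~\ref{thm:eventual}]
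Put $d_r=\lceil(2^r-1)/3\rceil$. The block $G\setminus\{0\}$ has
$L\le m$, and hence $e\ge N-1-2m=d_r$. By Lemma~\ref{Lem:reduce} it
remains to show that $e(B)\le d_r$ for every block $B$. This bound then
holds for every multi-set with sum $0$, as we may delete zeros and pairs
of equal elements.

We use induction on $r$. For $r=2$ the only non-empty block has $e=1$.
For $r=3$ the complement of a block in $G\setminus\{0\}$ is a block, and
no block has size $1$ or $2$. So the possible sizes are $0,3,4,7$, and
the block of size $7$ has $L\ge2$. Hence $e\le3$.

Now let $r\ge4$ and $q=2^{r-2}$. Write $G=H\oplus\Z_2^2$, where $H$ is
the additive group of the field with $q$ elements, and let $g_1,g_2,g_3$
be the non-zero elements of $\Z_2^2$. Fix $\omega\in H\setminus\{0,1\}$.
The $q$ lines
\[
\{(x,g_1),\ (\omega x,g_2),\ ((1+\omega)x,g_3)\},\qquad x\in H,
\]
partition $G\setminus H$. Suppose that the block $B$ omits $c_i$
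elements of the coset $H+g_i$, and put $c=c_1+c_2+c_3$. As the image of
$B$ in $\Z_2^2$ has sum $0$, the three numbers $c_i$ have the same
parity.

We shall turn $B$ into a multi-set $B'$ in $H$ with sum $0$ such that
$e(B)\le e(B')+q$. Since $d_r=d_{r-2}+q$, this completes the induction.

Suppose first that $c\le q$. Then at least $q-c$ of the above lines lie
in $B$, and we delete exactly $q-c$ of them. In $H+g_i$ there remain
$c-c_i$ elements, which is an even number. We group the remaining
elements of each of the three cosets into pairs, and replace each of
these $c$ pairs by its sum. By Lemma~\ref{Lem:reduce} we have
$e(B)\le e(B')+(q-c)+c$.

If $c>q$, then $B\setminus H$ has $n\le2q-1$ elements. If the $c_i$ are
even, we only use pairs as before, and obtain $e(B)\le e(B')+n/2$. If
they are odd, we first replace three elements, one from each coset, by
their sum, and then use pairs. This gives
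$e(B)\le e(B')+2+(n-3)/2\le e(B')+q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lines}}

By Lemma~\ref{Lem:packing}, almost all of $B$ can be covered by disjoint
lines. To deal with the rest, we set aside in advance a small part of
$B$ which is able to take it up.

\subsection{Lemmas on absorbers}

Call a set \emph{decomposable} if it is a disjoint union of lines. A set
$W$ is an \emph{absorber} for a set $Z$ if $W$ and $Z$ are disjoint and
both $W$ and $W\cup Z$ are decomposable.

\begin{Lem}\label{Lem:sum}
Let $X\subseteq G$ be a set with $|X|>3N/4$. Then $X$ contains a
translate of any set of four elements. Moreover, for any $g\in G$ and
$s\in\{3,4,5\}$, it contains $s$ distinct elements with sum $g$.
\end{Lem}

\begin{proof}
Four translates of $G\setminus X$ cannot cover $G$, which is the first
claim. For the second, choose $s-2$ elements of $X$ whose sum $h$
differs from $g$. More than $N/2$ elements remain, so some coset of
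$\{0,g+h\}$ consists of remaining elements.
\end{proof}

\begin{Lem}\label{Lem:absorber}
Let $Z$ be a block of size divisible by $3$, and let
$X\subseteq G\setminus\{0\}$ be a set disjoint from $Z$ with
$|X|>3N/4+4|Z|$. Then $X$ contains an absorber for $Z$ with at most
$4|Z|$ elements.
\end{Lem}

\begin{proof}
We begin with an observation. If $z_1,z_2,z_1',z_2'$ are distinct and
non-zero with $z_1+z_2=z_1'+z_2'$, then any translate $Q$ of the
four-element set $\{0,z_1,z_1',z_1'+z_2\}$ splits into two pairs with
sums $z_1,z_2$, and also into two pairs with sums $z_1',z_2'$. So if $Q$
avoids $0,z_1,z_2,z_1',z_2'$, then both $Q\cup\{z_1,z_2\}$ and
$Q\cup\{z_1',z_2'\}$ are decomposable.

We now use induction on $|Z|$, the empty set being an absorber for
itself. If $Z$ contains a line $\ell$, then an absorber for
$Z\setminus\ell$ inside $X$ is an absorber for $Z$. Otherwise $|Z|\ge6$,
and we choose distinct $z_1,\dots,z_5\in Z$ with
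$z_5\ne z_1+z_2+z_3+z_4$. As $Z$ contains no line, the four elements
\[
0,\quad z_1+z_2,\quad z_5,\quad z_3+z_4+z_5
\]
are distinct. Let $z_1',z_2',z_3',z_4'$ be a translate of this quadruple
in $X$. Then $z_1'+z_2'=z_1+z_2$ and $z_3'+z_4'=z_3+z_4$, and
$\{z_1',z_3',z_5\}$ is a line. By Lemma~\ref{Lem:sum} we can choose
disjoint sets $Q_1,Q_2$ in $X\setminus\{z_1',\dots,z_4'\}$ as in the
observation, for $z_1,z_2,z_1',z_2'$ and for $z_3,z_4,z_3',z_4'$
respectively. The set
\[
Z'=(Z\setminus\{z_1,\dots,z_5\})\cup\{z_2',z_4'\}
\]
is a block of size $|Z|-3$. By induction it has an absorber $W'$ in $X$,
of size at most $4|Z|-12$, which avoids the twelve points just chosen.
Put $W=W'\cup Q_1\cup Q_2\cup\{z_1',\dots,z_4'\}$. Then
\begin{align*}
W&=W'\cup(Q_1\cup\{z_1',z_2'\})\cup(Q_2\cup\{z_3',z_4'\}),\\
W\cup Z&=(W'\cup Z')\cup(Q_1\cup\{z_1,z_2\})\cup(Q_2\cup\{z_3,z_4\})
\cup\{z_1',z_3',z_5\}
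\end{align*}
are disjoint unions of decomposable sets.
\end{proof}

Next we construct a single absorber for exponentially many blocks.

\begin{Lem}\label{Lem:universal}
Let $U$ and $X$ be disjoint subsets of $G\setminus\{0\}$ with
$|U|\le2N^{15/16}$ and $|X|\ge\frac34N+\frac12N^{19/20}$. Then there is
a set $W\subseteq X$ with $|W|=O(rN^{15/16})$ which is an absorber for
every block $Z\subseteq U$ of size divisible by $3$.
\end{Lem}

\begin{proof}
Define the \emph{value} of a set to be the element of $G\oplus\Z_3$
formed by its sum and its cardinality. Let $e_1,\dots,e_r$ be a basis of
$G$. A \emph{token} of type $i$, where $1\le i\le r$, is a set of three
elements with sum $e_i$, and a token of type $0$ is a set of four
elements with sum $0$. The values of the $r+1$ types form a basis of
$G\oplus\Z_3$, with orders $p_0=3$ and $p_1=\dots=p_r=2$.

In the following steps we choose pairwise disjoint subsets of $X$. Their
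total size is $O(rN^{15/16})=o(N^{19/20})$, so Lemmas~\ref{Lem:sum}
and~\ref{Lem:absorber} apply at each moment to the unused part of $X$.
\begin{enumerate}
\item For each $u\in U$ choose two tokens of type $0$, and one token of
type $i$ for each $e_i$ occurring in the expansion of $u$. We call these
tokens attached to $u$, and write $T_u$ for their union. The set
$\{u\}\cup T_u$ has value $0$. Choose an absorber for it, of size
$O(r)$.
\item For each $i$ arrange the attached tokens of type $i$ in a row.
Insert a new token of type $i$ between any two neighbours, and append
fewer than $p_i$ more to make the length of the row divisible by $p_i$.
\item For each $i$, and each choice of $p_i$ tokens lying within five
consecutive places of row $i$, the union of these tokens has value $0$.
Choose an absorber for it, of bounded size.
\end{enumerate}
Let $W$ be the union of all these tokens and absorbers.

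Suppose that $Z\subseteq U$ has value $0$. Then so does
$\bigcup_{u\in Z}T_u$, and hence the number of tokens of type $i$
attached to elements of $Z$ is divisible by $p_i$. Strike these tokens
from the rows. The remaining tokens of row $i$ can be divided into
consecutive groups of $p_i$. No two neighbouring tokens have been struck
out, so each group lies within $2p_i-1\le5$ consecutive places of the
original row.

Thus the union of $Z$ and all tokens is partitioned into these groups
and the sets $\{u\}\cup T_u$ with $u\in Z$. Each part is decomposable
together with its own absorber, and every other absorber is decomposable
by itself. So $W\cup Z$ is decomposable. The case $Z=\emptyset$ shows
that $W$ is decomposable too.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
By (\ref{eq:deg}), each point of $B$ lies on at least $N/4$ lines in
$B$, and these lines are otherwise disjoint. Select the points of $B$
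independently with probability $N^{-1/16}$. Chernoff's inequality shows
that there is an outcome $U$ with $|U|\le2N^{15/16}$ such that each
$x\in B$ lies on at least $N^{7/8}/8$ lines whose other two points are
in $U$. Take $W\subseteq B\setminus U$ as in Lemma~\ref{Lem:universal}.

The set $B\setminus(U\cup W)$ has more than $3N/4$ elements. By
Lemma~\ref{Lem:packing} it contains disjoint lines covering all but at
most $6N^{6/7}$ of its points. We cover these points one after the
other, each by a line whose other two points are unused points of $U$.
This is possible because at most $12N^{6/7}<N^{7/8}/8$ points of $U$ are
used altogether.

Let $Z$ be the unused part of $U$. Then $B\setminus Z$ is the union of
$W$ and the lines chosen so far, so it is decomposable. By our
assumptions on $B$, it follows that $Z$ is a block of size divisible by
$3$. Hence $W\cup Z$ is decomposable, and so is $B$.
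\end{proof}

\section{Proof of Theorem~\ref{thm:range}}

It remains to understand blocks of density below $3/4$. We show that
such a block can have $e(B)>N/4$ only if it nearly contains the
complement of a subgroup of index $2$, and that in this case
$e(B)\le N/4+1$.

\subsection{Lemmas on blocks of smaller density}

In both lemmas $0<\eps\le1/8$ is fixed, $r$ is large in terms of $\eps$,
and $B$ is a block with $b\le(3/4-\eps)N$ elements.

\begin{Lem}\label{Lem:stability}
If $e(B)>N/4$, then there is a subgroup $H$ of index $2$ such that $B$
omits at most $\eps N/3$ elements of $G\setminus H$.
\end{Lem}

\begin{proof}
Put $x=b-N/2$ and $C=G\setminus B$, so that $|C|\ge N/4$ and
$b-3x\ge2\eps N$. Let $w$, $\mu$ and $Q_u$ be as in the proof of
Lemma~\ref{Lem:packing}. By (\ref{eq:e}) we have $\nu(B)<x+2\sqrt N$,
and therefore
\begin{equation}\label{eq:small}
w(B)\le x+2N^{6/7}.
\end{equation}
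In particular $w(B)<b/3$, so $\mu<1/3$. Now (\ref{eq:convex}) gives
$\mu(b-3x)\le3N^{6/7}$. Hence there is a point $u_0\in B$ with
$w(u_0)=\mu=o(1)$.

Let $u\in B$ be arbitrary. No point of $C+u$ is joined to $u$ by a line
in $B$, so (\ref{eq:star}) and (\ref{eq:deg}) yield
\[
w(B)\ge(1-w(u))(x+Q_u)-N^{3/4}+w(B\cap(C+u)).
\]
Using (\ref{eq:small}) and $x+Q_u\le N/2$ we obtain
\[
Q_u+w(B\cap(C+u))\le Nw(u)/2+3N^{6/7}.
\]
Define $f=w$ on $B$ and $f=1$ on $C$, and let $T$ be the averaging
operator $Tf(u)=f(C+u)/|C|$. Since $|C\cap(C+u)|=2Q_u$, the last
inequality shows that
\[
Tf\le4f+24N^{-1/7}
\]
on $B$. On $C$ this holds trivially. Iterating, and using $1_C\le f$, we
find that $T^j1_C(u_0)=o(1)$ for each fixed $j$.

For a character $\chi\colon G\to\{\pm1\}$ let $\gamma(\chi)$ be the mean
value of $\chi$ on $C$. Then
\[
T^j1_C=\frac{|C|}{N}\sum_\chi\gamma(\chi)^{j+1}\chi,
\qquad \sum_\chi\gamma(\chi)^2=\frac{N}{|C|}\le4.
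\]
Fix an integer $s$ such that $\gamma^{2s-2}(1+\gamma)\le1/4$ for all
$\gamma\in[-1,1-\eps/3]$. Adding the cases $j=2s-1$ and $j=2s$ we get
\[
\sum_\chi\gamma(\chi)^{2s}(1+\gamma(\chi))\,\chi(u_0)=o(1).
\]
The trivial character contributes $2$. If all other characters had
$\gamma(\chi)\le1-\eps/3$, their total contribution would be at most $1$
in modulus, which is impossible. So some non-trivial $\chi$ has
$\gamma(\chi)>1-\eps/3$. Its kernel $H$ satisfies
$|C\setminus H|=(1-\gamma(\chi))|C|/2\le\eps N/3$.
\end{proof}

\begin{Lem}\label{Lem:extremal}
If $H$ is a subgroup of index $2$ and $B$ omits at most $\eps N/3$
elements of $G\setminus H$, then $e(B)\le N/4+1$.
\end{Lem}

\begin{proof}
Put $\eta=\eps/3$, $A=B\setminus H$ and $Y=B\cap H$. Then $|A|$ is even,
and $|Y|\le(1/4-2\eta)N$. We shall partition $B$ into $|Y|$ lines, each
with one point in $Y$, some zero-sums of size $4$, and at most one
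zero-sum of size $6$. This suffices, since it gives
$L(B)\ge|Y|+(|A|-2|Y|-2)/4$, that is, $e(B)\le|A|/2+1$.

(1) \emph{A reserve.} Fix $u\in H\setminus\{0\}$. A \emph{couple} is a
coset of $\{0,u\}$ contained in $A$. At most $2\eta N$ points of
$G\setminus H$ lie in no couple. So for any $h_1,h_2\in H$ there are at
least $N/2-6\eta N\ge N/4$ points $q$ such that each of $q$, $q+h_1$,
$q+h_2$ lies in a couple. Let $R$ be the union of couples selected
independently with probability $\eta$. The number of $q$ with
\begin{equation}\label{eq:reserve}
q,\ q+h_1,\ q+h_2\in R
\end{equation}
has mean at least $\eta^3N/4$, and a single couple affects it by at most
$6$. By McDiarmid's bounded differences inequality and a union bound, we
can fix $R$ such that $|R|\le\eta N$ and (\ref{eq:reserve}) has at least
$\eta^3N/8$ solutions for all $h_1,h_2\in H$.

In the following steps we use points from only $O(N^{6/7})$ couples of
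$R$. Hence (\ref{eq:reserve}) can always be solved within couples of $R$
which are still untouched.

(2) \emph{Covering $Y$.} Suppose that $Y\ne\emptyset$, and apply
Lemma~\ref{Lem:weights} to the family of lines with one point in $Y$ and
two points in $A\setminus R$. Each $y\in Y$ has degree at least
$N/4-\eta N-|R|\ge|Y|$. Taking $y\in Y$ with $w(y)$ minimal, we deduce
from (\ref{eq:star}) that
\[
w(G)\ge w(y)|Y|+(1-w(y))|Y|-N^{3/4}=|Y|-N^{3/4}.
\]
So disjoint lines of this family cover all but at most $2N^{6/7}$ points
of $Y$. We cover each remaining $y$ by a line $\{y,q,q+y\}$ with $q$ and
$q+y$ in untouched couples of $R$.

(3) \emph{Removing loose points.} Call an unused point $z\in A$
\emph{loose} if $z+u$ is not an unused point of $A$. Loose points are
pairwise incongruent modulo $\{0,u\}$. As in the proof of
Lemma~\ref{Lem:packing}, we remove zero-sums consisting of four loose
points until at most $2\sqrt N$ loose points remain.

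Suppose that there are still at least five. Then we can choose four of
them with $z_1+z_2+z_3+z_4\notin\{0,u\}$. Put $h_1=z_1+z_2$ and
$h_2=z_3+z_4$, and solve (\ref{eq:reserve}) within untouched couples.
None of $h_1$, $h_2$, $h_1+h_2$ lies in $\{0,u\}$, so the three couples
involved are distinct. We remove the disjoint zero-sums
\[
\{z_1,\ z_2,\ q,\ q+h_1\}\qquad\text{and}\qquad
\{z_3,\ z_4,\ q+u,\ q+u+h_2\}.
\]
This disposes of four loose points and creates only two, namely
$q+u+h_1$ and $q+h_2$. After at most $\sqrt N$ such steps there are at
most four loose points.

(4) \emph{The remainder.} The unused points form a block consisting of
couples and loose points. So the number of loose points is even, and
their sum lies in $\{0,u\}$. Hence there are none or four. If there are
four with sum $0$, we remove them. If there are four with sum $u$, then
the number of remaining couples is odd, and we remove the four points
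together with one couple. What is left is a block consisting of couples.
Their number is therefore even, and any two of them form a zero-sum of
size $4$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
We may suppose that $\eps\le1/8$. Put $E_k=D_k(G)-2k$. By
Lemma~\ref{Lem:reduce}, this is the maximum of $e(B)$ over all blocks
with $L(B)\le k$. In particular $E_k$ is non-decreasing.

We begin with lower bounds. Let $H$ be a subgroup of index $2$. Every
zero-sum in $G\setminus H$ has at least four elements. For $k\le N/8$
take the union of $k$ cosets, lying outside $H$, of a subgroup of $H$ of
order $4$. This block has $L=k$, so $E_k\ge2k$. Next let $B$ be the
union of $G\setminus H$ and a line in $H$. In a partition of $B$ into
zero-sums at most three parts have size $3$, so $4L(B)\le|B|+3=N/2+6$.
Thus $L(B)\le N/8+1$, and
\[
E_k\ge N/4+1\qquad\text{for }k>N/8.
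\]
For $k\le m-2$ there is a block of size $3k+2$ by
Lemma~\ref{Lem:sizes}. It has $L\le k$, and so
\[
E_k\ge k+2\qquad\text{for }k\le m-2.
\]

For the upper bounds let $B$ be a block with $b$ elements, $L(B)\le k$
and $e(B)=E_k$. Then $b\le E_k+2k$. Inserting this into (\ref{eq:e}) we
obtain
\[
E_k\le2k+2\sqrt N\qquad\text{and}\qquad E_k\le\max(N/4,\,k)+3N^{6/7}.
\]
This proves (1) and the second assertion of (2).

Suppose that $N/8<k\le(1/4-\eps)N$. By the last bound,
$b\le N/4+2k+3N^{6/7}\le(3/4-\eps)N$. So Lemmas~\ref{Lem:stability}
and~\ref{Lem:extremal} give $E_k\le N/4+1$.

Now suppose that $k\ge(1/4+\eps)N$. If $b<(3/4+\eps)N$, then
(\ref{eq:e}) gives $E_k\le k$. Otherwise we use Lemma~\ref{Lem:sum} to
remove from $B$, if necessary, a zero-sum of size $4$ or $5$, so that
the size of the rest is divisible by $3$. By Theorem~\ref{thm:lines} the
rest is a disjoint union of lines, whence $L(B)=\lfloor b/3\rfloor$. It
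follows that $E_k\le k+2$, with equality only if $b=3k+2$. This
completes the proof of (2).

Finally, we have $m\le E_{m-2}\le E_{m-1}\le E_m$. If $r$ is even, then
$E_m=m$ by Theorem~\ref{thm:eventual}. If $r$ is odd, then $N=3m+2$, and
by the previous paragraph $E_{m-1}>m$ would require a block of size
$3m-1=N-3$. Its complement in $G\setminus\{0\}$ would be a block of size
$2$, which does not exist. In both cases $E_{m-1}=m$, and this is (3).
\end{proof}

\end{document}
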